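\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cM{\mathcal M}\def\cW{\mathcal W}
\def\fa{\mathfrak a}\def\fd{\mathfrak d}\def\fe{\mathfrak e}
\def\fK{\mathfrak K}\def\fm{\mathfrak m}
\def\bT{\bar T}\def\eps{\varepsilon}\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Edgeworth expansion for Lorentz gases with infinite horizon]
{Edgeworth expansion in the local limit theorem and in mixing for Lorentz gases with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

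\begin{abstract}
We prove an asymptotic expansion in the mixing local limit theorem for planar and tubular periodic Lorentz gases with infinite horizon, in discrete time. The relative error, previously $O(1/\log n)$, becomes $o((n\log n)^{-1/2})$, and the obstacles need only be $C^3$. The expansion contains all orders in $1/\log n$, followed by infinitely many corrections of orders $n^{-1/4},n^{-3/8},n^{-7/16},\dots$, up to logarithmic factors. These corrections come from successive long flights in a corridor. Their coefficients are explicit and never vanish. We deduce the corresponding expansion of the mixing rate of the Lorentz map in infinite measure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Lorentz gas}
A particle travels at unit speed among strictly convex obstacles, placed periodically in the plane ($d=2$) or in a tube ($d=1$), and bounces elastically off them. We write $\kappa_n\in\Z^d$ for the cell reached at the $n$-th collision, and $\bT$ for the collision map modulo translations. We consider domains with infinite horizon, which contain corridors, that is, infinite strips free of obstacles. A flight is then longer than $x$ with probability of order $x^{-2}$. Thus $\kappa_1$ has infinite variance, and the natural scale for $\kappa_n$ is
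\[
a_n:=\sqrt{n\log n}.
\]

\subsection*{Previous results}
The central limit theorem at this scale was predicted by Bleher \cite{Bl}. It was proved, together with the local limit theorem (LLT), by Sz\'asz and Varj\'u \cite{SV}, who used \cite{Y,Ch,BG}. Chernov and Dolgopyat \cite{CD} gave another proof of the central limit theorem. P\`ene and Terhesiu \cite[Theorem 2.2]{PT} obtained error terms. For dynamically H\"older $\phi,\psi$, and under a $C^4$ assumption on the obstacles, they showed that
\begin{equation}\label{old}
\begin{split}
\E[\phi\,\one_{\{\kappa_n=N\}}\,\psi\circ\bT^n]
={}&\E[\phi]\E[\psi]\Big(\Phi_n(N)+O\Big(\frac1{a_n^{d}\log n}\Big)\Big)\\
&-\fK(\phi,\psi)\cdot\nabla\Phi_n(N)+O\Big(\frac1{a_n^{d+1}\log n}\Big).
\end{split}
\end{equation}
Here $\Phi_n$ is a Gaussian density with covariance $n\log(n\log n)\Sigma^2$ and $\fK$ is an explicit bilinear map. Unless $\phi$ or $\psi$ is centred, the first error term dominates the whole second line.

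Later works treat local large deviations \cite{MPT}, small obstacles \cite{BBT}, mixing for the flow \cite{PT2}, local times \cite{P23} and the law of the iterated logarithm \cite{BT}. To our knowledge, \eqref{old} is still the most precise uniform estimate. When the horizon is finite, expansions of every order are known \cite{P19,FP}. For infinite horizon, the introduction of \cite{P23} describes an expansion of the mixing rate as apparently out of reach, because the perturbed transfer operators lack smoothness. A first correction to the Gaussian density was derived from a L\'evy walk model, and tested numerically, in \cite{Z}.

\subsection*{Expansion in the mixing LLT (Theorem \ref{thmLLT})}
We replace $\Phi_n$ by an explicit function $p_n$ for which the first error term of \eqref{old} disappears. Under the assumptions of \cite{PT}, for all dynamically H\"older observables and uniformly in $N$,
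\begin{equation}\label{new}
\E[\phi\,\one_{\{\kappa_n=N\}}\,\psi\circ\bT^n]
=\E[\phi]\E[\psi]\,p_n(N)-\fK(\phi,\psi)\cdot\nabla p_n(N)+O\Big(\frac1{a_n^{d+1}\log n}\Big).
\end{equation}
This gains a factor $a_n$. If the obstacles are only $C^3$, the same formula holds with an additional factor $\log\log n$ in the error. In both cases the error is $o(a_n^{-d-1})$, which is the accuracy of a first order Edgeworth expansion.

\subsection*{Logarithmic and polynomial corrections (Corollaries \ref{corlog} and \ref{corpoly})}
Formula \eqref{new} contains an expansion of every order in the logarithmic scale. Beyond all these terms comes a correction of exact relative size $n^{-1/4}(\log n)^{-5/4}$, followed by infinitely many others. They correspond to the powers
\[
|t|^{5/2},\quad |t|^{11/4},\quad |t|^{23/8},\quad\dots,\quad |t|^{3-2^{-j}},\quad\dots
\]
in the dominating eigenvalue $\lambda_t$ of the perturbed transfer operator. None of these powers occurs for the random walk with independent steps distributed as $\kappa_1$.

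\subsection*{Mixing in infinite measure (Theorem \ref{thmmix})}
The correlations of the Lorentz map have the same expansion as $p_n(0)$. This gives an infinite horizon counterpart of the expansion in \cite{P19}.

\subsection*{Method of proof and main challenges}
We never differentiate the transfer operators. Their spectral gap identifies $\lambda_t$ with the ratio of the characteristic functions of $\kappa_{m+1}$ and $\kappa_m$, where $m$ is of order $\log(1/|t|)$. We show that, up to $O(|t|^3)$, only single flights and pairs of flights contribute to this ratio.

The main task is then to compute the mean of the entire displacement that follows a flight of length $x$. Such a flight is typically followed by flights of lengths about $x^{1/2},x^{1/4},\dots$ in the same corridor; this picture goes back to \cite{Bl}, see also \cite{SV,CD}. We have to follow this sequence for about $\log\log x$ collisions with an essentially bounded total error. We do so by comparing the mean displacement with an explicit solution of a Poisson equation for a model Markov chain. Unstable curves were used to estimate correlations of the free flight in \cite{CD,BT}, and such estimates were applied to the eigenvalue in \cite{BBT}.

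\subsection*{Outline of the paper}
Section \ref{secmain} contains the results and Section \ref{seckey} the two key propositions. Section \ref{secflights} studies successive long flights. The key propositions are proved in Sections \ref{secamp} and \ref{seclambda}, and the main results in Section \ref{secLLT}.

\section{Model and main results}\label{secmain}

The model is that of \cite{PT}. The obstacles are the sets $\mathcal O_i+N$, $N\in\Z^2$, where the $\mathcal O_i$ are finitely many bounded open convex sets with $C^3$ boundary and nonzero curvature. Their closures are pairwise disjoint. Let $Q$ be the complement of their union and $\bar Q=Q/\Z^2$. The Sinai billiard $(\bar M,\bT,\bar\mu)$ is the collision map in $\bar Q$. In terms of arclength $r$ and reflection angle $\varphi$,
\[
d\bar\mu=\frac{\cos\varphi\,dr\,d\varphi}{2|\partial\bar Q|}.
\]
We write $\E$ for the expectation with respect to $\bar\mu$, $\tau$ for the length of the free flight, $\kappa$ for the change of cell, and $\kappa_n=\sum_{j<n}\kappa\circ\bT^j$. If $d=1$, we identify $\R^d$ with the coordinate axis of $\R^2$ along the tube, and we project $\kappa$ on it. The Lorentz map $(M,T,\mu)$ is the $\Z^d$-extension of $\bT$ by $\kappa$.

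Let $\xi_k^{k'}$ be the partition into connected components of $\bar M\setminus\bigcup_{j=k}^{k'}\bT^{-j}\{\cos\varphi=0\}$. Fix $\eta\in(0,1)$ and set
\[
\|\phi\|_{(\eta)}:=\|\phi\|_\infty+\sup_{k\ge0}\ \sup_{Z\in\xi_{-k}^k}\ \sup_{z,z'\in Z}\eta^{-k}|\phi(z)-\phi(z')|.
\]
If this norm is finite, $\phi$ is called dynamically H\"older. As in \cite{PT}, put
\[
\fK(\phi,\psi):=\E[\psi]\sum_{j\ge0}\E[\phi\,\kappa\circ\bT^j]+\E[\phi]\sum_{j\le-1}\E[\psi\,\kappa\circ\bT^j].
\]

A corridor is a maximal strip of positive width contained in $Q$. Modulo $\Z^2$ there are finitely many corridors, and $\sum_C$ denotes the sum over them. A corridor $C$ has a width $\fd_C$ and a primitive period $L_Ce_C\in\Z^2$, where $|e_C|=1$. For $t\in\R^d$ set
\[
c_C:=\frac{L_C\fd_C^2}{|\partial\bar Q|},\qquad u_C:=|t\cdot e_C|,\qquad \Sigma^2t\cdot t:=\sum_Cc_Cu_C^2 .
\]
{\bf Throughout, $\Sigma^2$ is assumed to be positive definite on $\R^d$.} The further assumption of \cite{PT},
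\begin{equation}\label{H0}\tag{H0}
\text{$\partial Q$ is $C^4$ near its points of tangency with the corridors,}
\end{equation}
is optional here. To treat both cases at once, we set
\[
\fe(x):=1\ \text{ if \eqref{H0} holds},\qquad \fe(x):=\log\log(x+3)\ \text{ otherwise}.
\]

We now define the coefficients of the expansion. A \emph{side} $\sigma$ of $C$ is a choice of one of its two boundary lines and of a direction $e=\pm e_C$. So $C$ has four sides. The side $\bar\sigma$ has the same direction as $\sigma$ and the other line. Let $\cA_\sigma$ be the set of points, modulo $L_Ce$, at which obstacles are tangent to the line of $\sigma$. For such a point $A$, let $A^-$ and $A^+$ be the previous and the next one in the direction $e$. Let $\ell_A=|A-A^-|$, and let $R_A$ be the radius of curvature of $\partial Q$ at $A$. Note that $\sum_{A\in\cA_\sigma}\ell_A=L_C$. For $0\le q<1$ define
\begin{gather*}
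\fm_\sigma(q):=\frac1{1-q}\sum_{A\in\cA_\sigma}\frac{\ell_A}{L_C}\Big(\frac{\fd_CR_A}{8\ell_A}\Big)^q,
\qquad r_\sigma:=\frac{\fd_C}{4L_C}\sum_{A\in\cA_\sigma}R_A,\\
\gamma_{\sigma,0}:=1,\qquad \gamma_{\sigma,j}:=\fm_\sigma(2^{-j})\,\gamma_{\bar\sigma,j-1}\quad(j\ge1),\\
I(q):=\int_0^\infty(a-\sin a)a^{q-3}\,da=\frac{\Gamma(q)\sin(\pi q/2)}{(1-q)(2-q)},\qquad I(0)=\frac\pi4 .
\end{gather*}
Summing over the four sides of $C$, set
\begin{equation}\label{defb}
b_{C,j}:=c_C\,I(2^{-j})\sum_\sigma\gamma_{\sigma,j},\qquad b'_C:=\frac{5\pi}8\,c_C\sum_\sigma r_\sigma .
\end{equation}
Since $\fm_\sigma(q)=1+O(q)$, the $b_{C,j}$ lie between two positive constants. With $\gamma_E$ denoting Euler's constant, let
\begin{equation}\label{defB}
\begin{split}
B_0&:=(3-2\gamma_E)\Sigma^2+\lim_{z\to\infty}\big(\E[\kappa\otimes\kappa\,\one_{\{\tau\le z\}}]-2\Sigma^2\log z\big),\\
B&:=B_0+\sum_{j\ne0}\E[\kappa\otimes\kappa\circ\bT^j].
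\end{split}
\end{equation}
The limit and the series converge; see Section \ref{seclambda}. Finally, define
\begin{align}
\Psi_0(t)&:=\tfrac12Bt\cdot t+\sum_Cc_Cu_C^2\log\frac1{u_C},\notag\\
\Psi(t)&:=\Psi_0(t)-\sum_Cu_C^3\Big(\sum_{j\ge1}b_{C,j}\big(u_C^{-2^{-j}}-1\big)+b'_C\log\frac1{u_C}+b''_C\log\log\frac1{u_C}\Big),\label{defPsi}\\
p_n(x)&:=\frac1{(2\pi)^d}\int_{|t|\le\delta}e^{-it\cdot x-n\Psi(t)}\,dt,\qquad x\in\R^d.\label{defp}
\end{align}
Terms with $u_C=0$ are read as $0$. Without \eqref{H0} we take $b''_C=0$. Under \eqref{H0}, $b''_C$ is a real constant constructed in the proof, for which we do not give a closed formula. The number $\delta>0$ is small and fixed. Decreasing it changes $p_n$ by an exponentially small amount.

\begin{theo}[Expansion in the mixing local limit theorem]\label{thmLLT}
Let $\eps>0$. Uniformly in $N\in\Z^d$ and in $\phi,\psi:\bar M\to\R$ with $\|\phi\|_{(\eta)},\|\psi\|_{(\eta)}\le1$,
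\[
\begin{split}
\E[\phi\,\one_{\{\kappa_n=N\}}\,\psi\circ\bT^n]
={}&\E[\phi]\E[\psi]\Big(p_n(N)+O\Big(\frac{\fe(n)}{a_n^{d+1}\log n}\Big)\Big)\\
&-\fK(\phi,\psi)\cdot\nabla p_n(N)+O(a_n^{-d-2+\eps}).
\end{split}
\]
\end{theo}

To read off the logarithmic terms, let $\fa_n\sim a_n$ be the larger solution of $\fa_n^2=2n\log\fa_n$. This is the Lambert scaling used in \cite{Z}. Set
\[
H_k(x):=\frac{(-1)^k}{k!\,(2\pi)^d}\int_{\R^d}e^{-it\cdot x}\,\Psi_0(t)^k\,e^{-\frac12\Sigma^2t\cdot t}\,dt .
\]

\begin{cor}[All logarithmic orders]\label{corlog}
For every $K\ge1$, uniformly in $N\in\Z^d$, both $p_n(N)$ and $\bar\mu(\kappa_n=N)$ are equal to
\[
\frac1{\fa_n^d}\Big(\sum_{k=0}^{K-1}\frac{H_k(N/\fa_n)}{(2\log\fa_n)^k}+O\big((\log n)^{-K}\big)\Big).
\]
\end{cor}

Here $H_0$ is the Gaussian density with covariance $\Sigma^2$, and no $H_k$ is identically zero. For $J\ge0$, define $p_{n,J}$ by \eqref{defp} with $\Psi$ replaced by
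\[
\Psi_J(t):=\Psi_0(t)-\sum_C\sum_{j=1}^Jb_{C,j}\,u_C^{3-2^{-j}}.
\]

\begin{cor}[Exact polynomial rates]\label{corpoly}
Let $J\ge0$ and $q=3-2^{-J-1}$. As $n\to\infty$,
\[
\sup_{N\in\Z^d}\big|\bar\mu(\kappa_n=N)-p_{n,J}(N)\big|\sim\frac n{a_n^{d+q}}\sum_C\frac{b_{C,J+1}}{(2\pi)^d}\int_{\R^d}|t\cdot e_C|^qe^{-\frac12\Sigma^2t\cdot t}\,dt,
\]
and the sum over $C$ is positive. For $J=0$, the right hand side is a constant times $a_n^{-d}\,n^{-1/4}(\log n)^{-5/4}$.
\end{cor}

For $\phi:M\to\R$, let $\phi_N$ be its restriction to the cell $N$, seen as a function on $\bar M$. The next result refines \cite[Theorem 2.4]{PT}, where the relative error is $O(1/\log n)$.

\begin{theo}[Expansion of correlations in infinite measure]\label{thmmix}
Let $\gamma\in(0,1)$ and $\phi,\psi:M\to\R$. Assume that $\sum_N(\|h_N\|_{(\eta)}+|N|^{1+\gamma}\|h_N\|_\infty)<\infty$ for $h=\phi$ and for $h=\psi$. Then
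\[
\int_M\phi\,\psi\circ T^n\,d\mu=\Big(p_n(0)+O\Big(\frac{\fe(n)}{a_n^{d+1}\log n}\Big)\Big)\int_M\phi\,d\mu\int_M\psi\,d\mu+O(a_n^{-d-1-\gamma}).
\]
\end{theo}

\begin{rem}
For a single disc of radius $R\in(8^{-1/2},1/2)$ there are two corridors, of width $\fd=1-2R$, and
\[
c_C=\frac{\fd^2}{2\pi R},\qquad b_{C,1}=\frac{4\,\fd^{5/2}}{3\sqrt{\pi R}},\qquad b'_C=\frac{5\,\fd^3}{16}.
\]
\end{rem}

\section{Key technical estimates}\label{seckey}

We write $a\ll b$ for $a=O(b)$, and $a\wedge b$ for $\min(a,b)$. The constant $\vartheta\in(0,1)$ may increase from line to line.

We use the following results of \cite{Y,Ch,SV}, in the form given in \cite[Sections 3 and 7.3]{PT}. The Sinai billiard is a factor of a Young tower. Let $(\Delta,\mu_\Delta)$ be the quotient of this tower along stable curves, and $P$ its transfer operator. A $\xi_0^k$-measurable function $h$ on $\bar M$ defines a function $\hat h$ on $\Delta$. This applies to $\kappa$, with $k=1$, and we set $P_t=P(e^{it\cdot\hat\kappa}\,\cdot\,)$. There is a Banach space $\mathcal B\hookrightarrow L^1(\mu_\Delta)$ such that, uniformly in $k$,
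\begin{equation}\label{cyl}
\|P^k\hat h\|_{\mathcal B}\ll\|h\|_\infty\qquad\text{for $\xi_0^k$-measurable $h$}.
\end{equation}
Moreover, for every small $\delta>0$, in the operator norm of $\mathcal B$ and uniformly in $t\in[-\pi,\pi]^d$,
\begin{equation}\label{gap}
P_t^n=\lambda_t^n\Pi_t+O(\vartheta^n)\quad(|t|\le\delta),\qquad P_t^n=O(\vartheta^n)\quad(|t|>\delta).
\end{equation}
Here $|\lambda_t|\le1$, $\lambda_0=1$ and $\Pi_0h=\int h\,d\mu_\Delta$. Put
\[
\chi_n^{\phi,\psi}(t):=\E[\phi\,e^{it\cdot\kappa_n}\,\psi\circ\bT^n],\qquad \chi_n:=\chi_n^{1,1}.
\]

\begin{prop}\label{propamp}
If $\delta$ is small enough, $\lambda_t$ is real, positive and even for $|t|\le\delta$. Let $\eps>0$ and $\|\phi\|_{(\eta)},\|\psi\|_{(\eta)}\le1$. Then, uniformly in $n$, $\phi$, $\psi$ and $|t|\le\delta$,
\[
\chi_n^{\phi,\psi}(t)=\lambda_t^n\big(\E[\phi]\E[\psi]+it\cdot\fK(\phi,\psi)+O(|t|^{2-\eps})\big)+O(\vartheta^n).
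\]
On the rest of $[-\pi,\pi]^d$, $\chi_n^{\phi,\psi}(t)=O(\vartheta^n)$.
\end{prop}

This is a variant of the expansion of the eigenprojector in \cite[Proposition 3.1]{PT}. The main new ingredient is the next statement.

\begin{prop}\label{proplambda}
As $t\to0$,
\[
-\log\lambda_t=\Psi(t)+O\big(|t|^3\fe(1/|t|)\big).
\]
\end{prop}

For comparison, \cite[Proposition 3.3]{PT} determines $\lambda_t$ up to $O(|t|^2)$ under \eqref{H0}. We do not identify the term of order exactly $|t|^3$.

\section{Estimates for successive long free flights}\label{secflights}

In this section and in Section \ref{seclambda}, $\kappa$ is the planar change of cell, even if $d=1$. This does not affect $t\cdot\kappa$ for $t\in\R^d$. When a side is fixed, we drop the index $C$ from $\fd_C$, $L_C$, $c_C$ and $u_C$.

\subsection{Geometry of a long flight}\label{secgeom}
Fix a large power of two $x_*$. Let $\cD_\sigma\subset\bar M$ be the set of configurations whose flight crosses the corridor towards the line of $\sigma$, at an angle $\alpha\in(0,\fd/x_*]$ with $e$. These sets are disjoint, and $\tau$ is bounded outside their union; see \cite{SV} or \cite[Chapter 4]{CM}. Put
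\[
x:=\fd/\alpha\ \text{ on }\cD_\sigma,\qquad x:=1\ \text{ outside }\textstyle\bigcup_\sigma\cD_\sigma,\qquad x_j:=x\circ\bT^j .
\]
Reversing the trajectories shows that
\begin{equation}\label{rev}
(\kappa\circ\bT^j,x_j)_{j\in\Z}\quad\text{has the same law as}\quad(-\kappa\circ\bT^{-j},x_{-j})_{j\in\Z}.
\end{equation}

Take the line of $\sigma$, oriented by $e$, as horizontal axis, with the corridor above it. Only the obstacles tangent to this axis come close to it. Let $v$ be the abscissa at which a flight in $\cD_\sigma$ crosses the axis. Let $v_A(\alpha)$ be its value for the ray that grazes the obstacle tangent at $A$. Then $v_A(\alpha)=A\cdot e+O(\alpha)$ and $v_A'=O(1)$. The flight ends on this obstacle exactly when
\begin{equation}\label{target}
v_{A^-}(\alpha)<v\le v_A(\alpha).
\end{equation}
It ends at depth $O(\alpha)$, hence within $O(\sqrt\alpha)$ of $A$. The same description applies to its starting point. Thus, on $\cD_\sigma$,
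\begin{equation}\label{basic}
\kappa=xe+O(1),\qquad\tau=x+O(1),\qquad\cos\varphi\ll x^{-1/2}\ \text{ at both ends of the flight}.
\end{equation}
In the coordinates $(\alpha,\,v\bmod L)$, the measure $\bar\mu$ has density $\sin\alpha/(2|\partial\bar Q|)$. Hence, on $\cD_\sigma$, the variable $x$ has density
\begin{equation}\label{dens}
\tfrac c2\,x^{-3}+O(x^{-5}),\qquad x\ge x_*.
\end{equation}

Consider the reflection at the end of the flight, for small $\alpha$. Let $s$ be the signed angle from $e$ to the tangent at the collision point, and $R_A(s)$ the radius of curvature there. The function $R_A(\cdot)$ is $C^1$, and it is $C^2$ under \eqref{H0}. The collision point lies within $O(|s|)$ of $A$, at depth $\frac12R_As^2(1+O(s))$. The particle leaves at a signed angle $\beta$ with $e$, where
\begin{equation}\label{refl}
\beta=\alpha+2s,\qquad-\alpha\le\beta\le O(\sqrt\alpha),\qquad\cos\varphi=\sin\frac{\alpha+\beta}2 .
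\end{equation}
If $\beta>0$, the outgoing ray crosses the axis at the abscissa
\begin{equation}\label{exit}
A\cdot e+O(s)+\frac{R_As^2}{2\tan\beta}\,(1+O(s)).
\end{equation}
The ray of the same direction that grazes the obstacle at $A^+$ crosses the axis at $A^+\cdot e+O(\beta)$. These two abscissas coincide when
\begin{equation}\label{thresh}
\beta=\frac{R_A\alpha^2}{8\ell_{A^+}}\,(1+O(\alpha)).
\end{equation}
Above this threshold, the next flight belongs to $\cD_{\bar\sigma}$ and $x_1=\fd/\beta$. Below it, the next flight ends on the obstacle at $A^+$ and has bounded length.

\subsection{Unstable curves}
Let $\theta^-$ and $\theta$ be the directions of the incoming and outgoing velocities at a collision, and $R$ the radius of curvature there. On each obstacle, $(\theta^-,\theta)$ are coordinates, in which
\begin{equation}\label{mu}
d\bar\mu=\omega\,d\theta^-d\theta,\qquad\omega:=\frac{R\cos\varphi}{4|\partial\bar Q|}.
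\end{equation}
We call the curves $\{\theta^-=\text{const}\}$ \emph{leaves}. Let $\cW$ be the smallest family of curves that contains the leaves and is stable under taking subarcs and smooth components of images by $\bT$.

We recall some standard facts, valid for infinite horizon; see \cite[Chapters 3--5 and 7]{CM} and \cite{CD}. The curves of $\cW$ are unstable. Their slopes $d\varphi/dr$ lie between two positive constants, and their curvatures are uniformly bounded. We parametrize them by $\theta$, whose derivative with respect to arclength is uniformly Lipschitz and bounded away from $0$ and $\infty$. We set $|W|:=\int_Wd\theta$. For $W\in\cW$ and $k\ge1$, only $O(1)$ smooth components of $\bT W$ are reached by flights of length in $[k-1,k]$.

The rays leaving $W$ form a dispersing front, whose initial radius of curvature $\mathsf r=\cos\varphi\,|dr/d\theta|$ is bounded and uniformly Lipschitz. By the mirror equation, the image of $d\theta$ on a component of $\bT W$ is $\rho\,d\theta$, with
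\begin{equation}\label{rho}
\rho=\frac{R\cos\varphi}{R\cos\varphi+2(\tau+\mathsf r)\circ\bT^{-1}}.
\end{equation}
Since $\rho\le1$, both ends of the flight are Lipschitz functions of the parameter on the image. So are all the terms in \eqref{rho}. Hence $\log(\rho/\cos\varphi)$ is uniformly Lipschitz. On a component reached by flights of length $k+O(1)$, we have
\begin{equation}\label{rhobd}
\rho\ll k^{-1}\cos\varphi,\qquad|\rho'|\ll k^{-1}.
\end{equation}

The homogeneity strips are the sets $(l+1)^{-2}<\frac\pi2-|\varphi|\le l^{-2}$, $l\ge l_0$, together with the rest of $\bar M$. A \emph{standard family} is a measure $\nu=\sum_i\rho_i\,d\theta|_{V_i}$, where each $V_i\in\cW$ lies in one strip and the $\log\rho_i$ are uniformly $\frac13$-H\"older. Put $Z(\nu)=\sum_i\sup\rho_i$. The growth lemma and the equidistribution theorem give the following, uniformly in $j\ge0$.
\begin{itemize}
\item[(G)] If $Z(\nu)\ll1$, then $\bT^j_*\nu$ is a standard family and $Z(\bT^j_*\nu)\ll1$.
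\item[(E)] If $Z(\nu)\ll1$ and $h$ is $\xi_0^1$-measurable with $\E[h]=0$, then $|\nu(h\circ\bT^j)|\ll\vartheta^j\|h\|_\infty$.
\end{itemize}
Statement (E) is usually given for proper families of mass one. A family of small mass $\epsilon$ with $Z\ll1$ becomes proper, once normalized, after $O(|\log\epsilon|)$ iterations. This gives the bound $\min(\epsilon,\epsilon^{-O(1)}\vartheta^j)\|h\|_\infty$, and hence (E) with a larger $\vartheta$.

\begin{lem}\label{lemapriori}
Uniformly in $W\in\cW$ and $j\ge1$,
\[
\int_Wx_j^{4/3}\,d\theta\ll1,\qquad\Big|\int_W\kappa\circ\bT^j\,d\theta\Big|\ll\vartheta^j\wedge|W|^{1/4}.
\]
\end{lem}

\begin{proof}
Let $y\ge2$. On any curve of $\cW$, the set $\{x>y\}$ has $\theta$-measure $O(1/y)$. By \eqref{basic} and \eqref{rhobd},
\[
\int_W\one_{\{x_1>y\}}\,d\theta\ll\sum_{k\ge1}\frac1{ky\sqrt{\max(k,y)}}\ll y^{-3/2}\log y .
\]
This proves the first bound for $j=1$. Next, cut $\bT W$ along the homogeneity strips. On each resulting curve, $\log\cos\varphi$ is uniformly $\frac13$-H\"older. So the image of $d\theta|_W$ is a standard family, and
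\[
Z\ll\sum_{k\ge1}\frac1k\sum_{l\gg k^{1/4}}l^{-2}\ll\sum_{k\ge1}k^{-5/4}\ll1 .
\]
For $j\ge2$, use (G) and apply the case $j=1$ to each curve of the family on $\bT^{j-1}W$. This proves the first bound, and H\"older's inequality gives the bound $|W|^{1/4}$.

By \eqref{rev}, $\kappa\one_{\{|\kappa|\le y\}}$ is centred. So (E) and the first bound give $|\int_W\kappa\circ\bT^jd\theta|\ll y\vartheta^j+y^{-1/3}$. Take $y=\vartheta^{-j/2}$.
\end{proof}

For $1\le m\le\infty$ and $f$ of bounded variation on $W$, define
\[
F_m(W;f):=\sum_{j=1}^m\int_Wf\,\kappa\circ\bT^j\,d\theta,\qquad F_m(W):=F_m(W;1),\qquad F:=F_\infty .
\]
Lemma \ref{lemapriori} gives, uniformly in $m$,
\begin{equation}\label{Fcrude}
|F_m(W)|\ll|W|^{1/5}.
\end{equation}
Let $\|f\|_{BV}=\sup|f|+\Var f$. Integration by parts gives, for integrable $h$,
\begin{equation}\label{ibp}
\Big|\int_Wfh\,d\theta\Big|\le\|f\|_{BV}\sup_{W'}\Big|\int_{W'}h\,d\theta\Big|,
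\end{equation}
where $W'$ ranges over the subarcs of $W$. Since $F_m\to F$ uniformly on $\cW$, we may apply \eqref{ibp} to the series defining $F$ as well as to finite sums.

\subsection{One reflection and moment estimates}
Let $W\in\cW$ be contained in $\cD_\sigma$. Its front crosses the axis with radius of curvature $x+O(1)$. So $v$ is monotone along $W$, and
\begin{equation}\label{dv}
\Big|\frac{dv}{d\alpha}\Big|=\frac{x+O(1)}{\sin\alpha}=\frac{\fd}{\alpha^2}\,(1+O(\alpha)).
\end{equation}
By \eqref{target}, the grazing rays cut $W$ into arcs, one for each obstacle reached. A complete arc, that is, one lying between two grazing rays, has length $\ell_A\alpha^2\fd^{-1}(1+O(\alpha))$.

We call $W$ a \emph{piece} if it reaches at most $\#\cA_\sigma$ obstacles of the plane. A piece is \emph{full} if it consists of $\#\cA_\sigma$ complete arcs. For a piece, put $x_W=\inf_Wx$. Then $x=x_W+O(1)$ on $W$, and $|W|\ll x_W^{-2}$. Every curve of $\cW$ in $\cD_\sigma$ splits into pieces, at most two of which are not full.

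\begin{lem}\label{lemrefl}
Let $W\subset\cD_\sigma$ be a piece. Write $x=x_W$ and $\alpha=\fd/x$, and assume that $x$ is large. Let $V_A$ be the component of $\bT W$ on the obstacle of type $A\in\cA_\sigma$, if there is one, parametrized by $\beta$.
\begin{itemize}
\item[(a)] There is $\beta_A^-$ of the form \eqref{thresh} with the following properties. The curve $V_A^0:=V_A\cap\{\beta\le\beta_A^-\}$ has length $O(1/x)$, and on it $\tau\ll1$ and $\|\rho\|_{BV}\ll x^{-2}$. The rest of $\bT W$ splits into pieces $W_i\subset\cD_{\bar\sigma}$, all but $O(1)$ of which are full.
\item[(b)] The numbers $y_i:=x_{W_i}$ satisfy $\sqrt x\ll y_i\ll x^2$, and each unit interval contains $O(1)$ of them. On $W_i$,
\[
\|\rho\|_{BV}\ll x^{-2}(1+x/y_i),\qquad\Var\rho\ll x^{-1}y_i^{-2}.
\]
\item[(c)] If $W$ is full, then $V_A\cap\{\beta\ge0\}$ is an interval $[0,\beta_A^+]$, on which
\[
\frac\rho{|W|}=\frac{(\alpha+\beta)R_A(\beta/2)}{4L\alpha}\,(1+O(\alpha)).
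\]
Moreover $\beta_A^+=\sqrt{8\ell_A\alpha/R_A}+O(\alpha)$. Under \eqref{H0}, this last remainder is a constant times $\alpha$, plus $O(\alpha^{3/2})$.
\end{itemize}
\end{lem}

\begin{proof}
Along $W$ the true angle is $\alpha+O(\alpha^2)$. The rays of the dispersing front leaving $V_A$ that meet the obstacle at $A^+$ form an interval. By Section \ref{secgeom}, this interval is $V_A^0$ for some $\beta_A^-$ of the form \eqref{thresh}, and the rest of $V_A$ lies in $\cD_{\bar\sigma}$. By \eqref{refl} and \eqref{rhobd}, $\rho\ll\alpha(\alpha+|\beta|)$ and $|\rho'|\ll\alpha$. This gives (a) and (b).

Let $W$ be full. Then $|W|=L\alpha^2\fd^{-1}(1+O(\alpha))$, and $V_A$ has a grazing endpoint, at which $\beta<0$. The formula for $\rho$ follows from \eqref{refl} and \eqref{rho}, since $s=\beta/2+O(\alpha)$ and $\beta^2\ll\alpha$. The mass of $V_A$ is $\ell_A\alpha^2\fd^{-1}(1+O(\alpha))$, and the part $\beta<0$ has mass $O(\alpha^3)$. Therefore
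\[
\int_0^{\beta_A^+}(\alpha+\beta)R_A(\beta/2)\,d\beta=4\ell_A\alpha+O(\alpha^2).
\]
The left hand side is $\frac12R_A(\beta_A^+)^2+O(\alpha^{3/2})$. Under \eqref{H0} it equals
\[
\tfrac12R_A(\beta_A^+)^2+R_A\alpha\beta_A^++\tfrac16R_A'(0)(\beta_A^+)^3+O(\alpha^2).
\]
Solving for $\beta_A^+$ ends the proof.
\end{proof}

Two consequences of (a) and (b) will be used repeatedly. For $f\ge0$ and $0\le p\le4/3$,
\begin{gather}
x^2\int_Wf\circ\bT\,d\theta\ll\sum_A\int_{V_A^0}f\,d\theta+\sum_i\Big(1+\frac x{y_i}\Big)\int_{W_i}f\,d\theta,\label{rec}\\
\sum_i\Big(1+\frac x{y_i}\Big)y_i^{p-2}\ll x^{p/2}.\label{keysum}
\end{gather}
In \eqref{keysum} we used $2(p-1)\le p/2$. Set $\epsilon_j:=2^{-\min(|j|,3)}$.

\begin{lem}\label{lemmom}
Uniformly over pieces $W$, $j\ge1$ and $m\le\infty$, with $x=x_W$,
\[
x^2\int_Wx_j^{4/3}d\theta\ll x^{4\epsilon_j/3},\qquad
x^2\int_W(x_j\wedge x)^4d\theta\ll x^3,\qquad
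x^2|F_m(W)|\ll\sqrt x .
\]
\end{lem}

\begin{proof}
For $x$ in a bounded set, these bounds follow from Lemma \ref{lemapriori} and \eqref{Fcrude}. For large $x$, apply \eqref{rec} to $f=x_{j-1}^{4/3}$. The curves $V_A^0$ contribute $O(1)$, by Lemma \ref{lemrefl}(a) if $j=1$ and by Lemma \ref{lemapriori} otherwise. Using \eqref{keysum} with $p=\frac43,\frac23,\frac13$ in turn gives the first bound for $j=1,2,3$.

Suppose that it holds for some $j\ge3$ in the form $Kx^{1/6}$, with $K\ge1$. For $j+1$ we then get $O(1+Kx^{1/12})$. This is at most $Kx^{1/6}$ once $x$ exceeds a constant independent of $j$ and $K$. Choosing $K$ large enough to cover the smaller $x$ closes the induction.

For $j\ge2$, the second bound follows from $(x_j\wedge x)^4\le x^{8/3}x_j^{4/3}$. For $j=1$, it follows from \eqref{rec} and $\sum_i(1+x/y_i)y_i^{-2}(y_i\wedge x)^4\ll x^3$.

Finally,
\begin{equation}\label{Frec}
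F_{m+1}(W)=F_1(W)+\sum_AF_m(V_A^0;\rho)+\sum_iF_m(W_i;\rho),
\end{equation}
and $x^2|F_1(W)|\ll\sqrt x$ by H\"older's inequality. Suppose that the third bound holds for $F_m$ with constant $K$. Subarcs of pieces are pieces, so \eqref{Fcrude}, \eqref{ibp} and \eqref{keysum} give $x^2|F_{m+1}(W)|\ll\sqrt x+Kx^{1/4}$. The induction closes as before.
\end{proof}

We now integrate over the leaves. In what follows $X$ ranges over $1$ and the powers of two that are at least $x_*$. The sets $D_X:=\{X\le x<2X\}$ partition $\bar M$. By \eqref{basic} and the description above:
\begin{itemize}
\item[(L)] The leaves that meet $D_X$ have $\theta^-$ in a set of measure $O(X^{-1/2})$. Each of them meets $D_X$ in $O(1)$ curves, which consist of $O(X)$ pieces if $X>1$. On these curves, $\|\omega\|_{BV}\ll X^{-1/2}$ and $\|\kappa\|_{BV}\ll X$.
\end{itemize}

\begin{cor}\label{cormom}
Uniformly in $X$ and $j\in\Z\setminus\{0\}$,
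\begin{gather*}
\E[\one_{D_X}x_j^{4/3}]\ll X^{-2+4\epsilon_j/3},\qquad\E[\one_{D_X}(x_j\wedge x_0)^4]\ll X,\\
\E[\one_{D_X}(x_{-1}\wedge x_0)\,x_1]\ll X^{-1}.
\end{gather*}
\end{cor}

\begin{proof}
The case $X=1$ follows from \eqref{dens}. For $X>1$ and $j>0$, the first two bounds follow from \eqref{mu}, (L) and Lemma \ref{lemmom}. For $j<0$, use \eqref{rev}. For the last bound, \eqref{refl} shows that $(x_{-1}\wedge x_0)\,\omega\ll1$. The integral of $x_1$ over a piece in $D_X$ is $O(X^{-3/2})$. So the expectation is $O(X^{-1/2}\cdot X\cdot X^{-3/2})$.
\end{proof}

\subsection{Mean displacement after a long flight}
For $x\ge x_*$ set
\[
G^0_\sigma(x):=\sum_{j\ge1}\gamma_{\sigma,j}\big(x^{2^{-j}}-1\big)+(2r_\sigma+r_{\bar\sigma})\log x .
\]

\begin{prop}\label{propF}
There are constants $h_\sigma$, equal to $0$ if \eqref{H0} is not assumed, such that the following holds with $G_\sigma(x):=G^0_\sigma(x)+h_\sigma\log\log x$. For every full piece $W\subset\cD_\sigma$,
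\[
\frac{F(W)}{|W|}=G_\sigma(x_W)\,e+O(\fe(x_W)).
\]
\end{prop}

\begin{proof}
We may assume that $x=x_W$ is large. We use the notation of Lemma \ref{lemrefl}, and write $\sum'$ for a sum over the full pieces $W_i$.

\smallskip\noindent\emph{Step 1: a recursion.}
Let $w_i=|W|^{-1}\int_{W_i}\rho\,d\theta$. Then $\sum_iw_i\le1$ and $w_i\ll(1+x/y_i)y_i^{-2}$. We claim that
\begin{equation}\label{step1}
\frac{F(W)}{|W|}=\frac{F_1(W)}{|W|}+\sideset{}{'}\sum_iw_i\frac{F(W_i)}{|W_i|}+O(x^{-1/5}).
\end{equation}
Take $m=\infty$ in \eqref{Frec}, divide by $|W|$, and use \eqref{ibp}. By \eqref{Fcrude}, the $V_A^0$ contribute $O(x^{-1/5})$. By Lemma \ref{lemmom}, each piece that is not full contributes $O((1+x/y_i)y_i^{-3/2})=O(x^{-1/4})$. Replacing $\rho$ by its mean on each full piece costs $O(\sum_ixy_i^{-7/2})=O(x^{-1/4})$. This proves \eqref{step1}.

\smallskip\noindent\emph{Step 2: the model chain.}
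Write $y=\fd/\beta$ and define
\[
\langle g\rangle:=\frac1{|W|}\sum_A\int_{\beta_A^-}^{\beta_A^+}g(y)\rho\,d\beta,\qquad
\cM_\sigma g(x):=\sum_{A\in\cA_\sigma}\frac{\ell_A}L\int_0^1g\Big(\sqrt{\frac{\fd R_Ax}{8\ell_Az}}\Big)\,dz .
\]
If $|g(y)|\ll y^{1/2}$ and $|g'(y)|\ll y^{-1/2}$, then
\begin{equation}\label{step2}
\sideset{}{'}\sum_iw_ig(y_i)=\langle g\rangle+O(x^{-1/4})=\cM_\sigma g(x)+O(x^{-1/4}).
\end{equation}
Indeed, $g$ varies by $O(x^{-1/4})$ on each $W_i$, and the pieces that are not full contribute $O(x^{-1/4})$. For the second equality, Lemma \ref{lemrefl}(c) gives $\rho/|W|=R_A\beta/(4L\alpha)+O(1)$. The $O(1)$ contributes $O(\int_0^{\beta_A^+}\beta^{-1/2}d\beta)=O(x^{-1/4})$. Moving the limits of integration to $0$ and $\sqrt{8\ell_A\alpha/R_A}$ also costs $O(x^{-1/4})$. It remains to substitute $z=R_A\beta^2/(8\ell_A\alpha)$.

The Markov operator $\cM_\sigma$ sends $y^{2q}$ to $\fm_\sigma(q)x^q$, and $\log y$ to $\frac12\log x$ plus a constant. Since $\sum_j|\fm_\sigma(2^{-j})-1|<\infty$, the definition of $\gamma_{\sigma,j}$ gives
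\begin{equation}\label{poisson}
G^0_\sigma(x)-\cM_\sigma G^0_{\bar\sigma}(x)=\gamma_{\sigma,1}\sqrt x+\tfrac32r_\sigma\log x+\text{const}.
\end{equation}
Moreover,
\begin{equation}\label{Mloglog}
\cM_\sigma(\log\log)(x)=\log\log x-\log2+O(1/\log x).
\end{equation}

\smallskip\noindent\emph{Step 3: the mean of the next flight.}
By Lemma \ref{lemrefl}(c) and \eqref{thresh},
\begin{equation}\label{meany}
\begin{split}
\langle y\rangle&=(1+O(\alpha))\frac{\fd}{4L}\sum_A\int_{\beta_A^-}^{\beta_A^+}\Big(\frac1\alpha+\frac1\beta\Big)R_A(\beta/2)\,d\beta\\
&=\gamma_{\sigma,1}\sqrt x+\tfrac32r_\sigma\log x+O(1).
\end{split}
\end{equation}
By \eqref{basic}, $F_1(W)/|W|=\langle y\rangle e+O(1)$. Hence \eqref{poisson} shows that
\begin{equation}\label{defect}
\frac{F_1(W)}{|W|}+\big(\cM_\sigma G^0_{\bar\sigma}(x)-G^0_\sigma(x)\big)e=O(1).
\end{equation}

Assume now \eqref{H0}. We show that the left hand side of \eqref{defect} equals
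\begin{equation}\label{defect2}
\mathbf u_\sigma+O(x^{-1/2}),\quad\text{for constant vectors with}\quad\mathbf u_\sigma+\mathbf u_{\bar\sigma}\in\R e .
\end{equation}
By Taylor's formula for $R_A(\cdot)$ and the last assertion of Lemma \ref{lemrefl}, the $O(1)$ in \eqref{meany} is a constant plus $O(x^{-1/2})$. It remains to average the bounded function $\kappa-ye$. The curves $V_A^0$, the pieces that are not full, and those with $y_i>x/2$ have total relative mass $O(x^{-1/2})$. They can be ignored.

On any other $W_i\subset V_A$, \eqref{exit} shows that the ray crosses the line of $\bar\sigma$ at the abscissa $v=A\cdot e+y+O(x^{-1/2})$. It ends on the obstacle tangent at some point $A'$ of that line. Let $k_A$ be the translate of $A$ that lies on one of the $\partial\mathcal O_i$, and let $\mathbf n_\sigma$ be the unit normal pointing from the line of $\sigma$ to that of $\bar\sigma$. Then $\kappa=(A'-k_{A'})-(A-k_A)$, so
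\[
\kappa-ye=(A'\cdot e-v)e+\fd\,\mathbf n_\sigma+k_A-k_{A'}+O(x^{-1/2}).
\]
By \eqref{dv} and Lemma \ref{lemrefl}, $v$ is uniformly distributed over one period along $W_i$, up to a relative error $O(x^{-1/2})$. Also, $V_A$ has relative mass $\ell_A/L+O(1/x)$. Put $\bar k_\sigma=\sum_{A\in\cA_\sigma}\ell_Ak_A/L$. Using \eqref{target}, we get
\[
\frac{F_1(W)}{|W|}-\langle y\rangle e=\sum_{A'\in\cA_{\bar\sigma}}\frac{\ell_{A'}^2}{2L}\,e+\fd\,\mathbf n_\sigma+\bar k_\sigma-\bar k_{\bar\sigma}+O(x^{-1/2}).
\]
The vector $\fd\,\mathbf n_\sigma+\bar k_\sigma-\bar k_{\bar\sigma}$ changes sign when $\sigma$ and $\bar\sigma$ are exchanged. This proves \eqref{defect2}.

\smallskip\noindent\emph{Step 4: conclusion.}
Without \eqref{H0}, set $g_\sigma=G_\sigma^0e$ and $\varsigma(x)=1$. Under \eqref{H0}, define $h_\sigma=h_{\bar\sigma}$ by $\mathbf u_\sigma+\mathbf u_{\bar\sigma}=(2h_\sigma\log2)e$, and set $g_\sigma=G_\sigma e+\frac12\mathbf u_\sigma$ and $\varsigma(x)=1/\log x$. In both cases, Step 3 and \eqref{Mloglog} give
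\[
F_1(W)/|W|+\cM_\sigma g_{\bar\sigma}(x)-g_\sigma(x)=O(\varsigma(x)).
\]
Let $\cE(W)=F(W)/|W|-g_\sigma(x_W)$. By \eqref{step1}, and by \eqref{step2} applied to $g_{\bar\sigma}$,
\[
\cE(W)=\sideset{}{'}\sum_iw_i\,\cE(W_i)+O(\varsigma(x)).
\]
Lemma \ref{lemmom} gives $|\cE(W_i)|\ll\sqrt{y_i}$. So the terms with $y_i>x^{3/4}$ contribute $O(x^{-1/8})$. Let $\cE^*(z)$ be the supremum of $|\cE|$ over the full pieces, of all sides, with $x_W\le z$. It is finite, and for large $z$ we have shown that
\[
\cE^*(z)\le\cE^*(z^{3/4})+O(\varsigma(z)).
\]
After $O(\log\log z)$ iterations the argument is bounded. Under \eqref{H0} the errors form a geometric series with bounded sum. In both cases $\cE^*(z)\ll\fe(z)$.
\end{proof}

\begin{cor}\label{corF}
Let $f$ be a function on $\bar M$ with $\|f\|_{BV}\le H$ on each of the curves in $D_X$ described in {\rm(L)}. Then, for $j\ge1$,
\begin{equation}\label{decay}
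\big|\E[\one_{D_X}f\,\kappa\circ\bT^j]\big|\ll HX^{-5/4}\vartheta^j .
\end{equation}
Moreover, for $X>1$,
\begin{equation}\label{block}
\sum_{j\ge1}\E[\one_{D_X\cap\cD_\sigma}f\,\kappa\circ\bT^j]=\E[\one_{D_X\cap\cD_\sigma}f\,G_\sigma(x)]\,e+O\big(HX^{-2}\fe(X)\big).
\end{equation}
\end{cor}

\begin{proof}
By (L), \eqref{ibp} and Lemma \ref{lemapriori}, the left hand side of \eqref{decay} is $O(HX^{-1}\vartheta^j)$. By Corollary \ref{cormom} it is also $O(HX^{-3/2})$. Take the geometric mean.

A curve $W\in\cW$ in $D_X\cap\cD_\sigma$ consists of $O(X)$ full pieces and at most two other pieces. Proposition \ref{propF} and Lemma \ref{lemmom} give $F(W)=e\int_WG_\sigma(x)\,d\theta+O(\fe(X)/X)$. Apply \eqref{ibp} with the weight $f\omega$, whose norm is $O(HX^{-1/2})$, and integrate in $\theta^-$.
\end{proof}

\section{Dependence on the observables: proof of Proposition \ref{propamp}}\label{secamp}

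Let $\phi^{(k)}$ and $\psi^{(k)}$ be the conditional expectations of $\phi$ and $\psi$ given $\xi_{-k}^k$. They are within $\eta^k$ of $\phi$ and $\psi$. Let $\tilde\phi$ and $\tilde\psi$ be the functions on $\Delta$ defined by $\phi^{(k)}\circ\bT^k$ and $\psi^{(k)}\circ\bT^k$. As in \cite[Section 7]{PT}, for $n\ge2k$,
\[
\chi_n^{\phi,\psi}(t)=\int_\Delta e^{it\cdot\hat\kappa_k}\,\tilde\psi\;P_t^{n-2k}\big(P_t^kP^k\tilde\phi\big)\,d\mu_\Delta+O(\eta^k).
\]
The function $(e^{it\cdot\kappa_k}\phi^{(k)})\circ\bT^k$ is $\xi_0^{2k}$-measurable, so $\|P_t^kP^k\tilde\phi\|_{\mathcal B}\ll1$ by \eqref{cyl}. Use this formula at times $n$ and $n+1$, with $k=\lfloor n/4\rfloor$. Then \eqref{gap} gives the assertion for $|t|>\delta$, and also
\begin{equation}\label{ratio}
\chi_{n+1}^{\phi,\psi}(t)=\lambda_t\,\chi_n^{\phi,\psi}(t)+O(\vartheta^n),\qquad|t|\le\delta .
\end{equation}

By \eqref{cyl} and \eqref{gap} at $t=0$, a $\xi_a^b$-measurable function $h$ and a $\xi_{b+l}^{b'}$-measurable function $h'$ have covariance $O(\vartheta^l\|h\|_\infty\|h'\|_\infty)$. Truncating $\kappa$ at height $y$ changes it by $O(1/y)$ in $L^1$. Approximating $\phi$ and $\psi$ with $k=\lfloor m/8\rfloor$, we find for $0\le j\le m/2$ that
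\[
\E[\phi\;\kappa\circ\bT^j\;\psi\circ\bT^m]=\E[\phi\,\kappa\circ\bT^j]\,\E[\psi]+O(\eta^k+y^{-1}+y\vartheta^{m/4}).
\]
For $m/2<j<m$, the same holds with main term $\E[\phi]\,\E[\psi\,\kappa\circ\bT^{j-m}]$. With $y=\vartheta^{-m/8}$, the errors are exponentially small. Since $\E[\kappa]=0$, the same argument gives
\begin{equation}\label{phikappa}
\big|\E[\phi\,\kappa\circ\bT^j]\big|\ll\vartheta^{|j|}\|\phi\|_{(\eta)},\qquad j\in\Z .
\end{equation}
Thus $\E[\phi\,\kappa_m\,\psi\circ\bT^m]=\fK(\phi,\psi)+O(\vartheta^m)$. Likewise $\E[\phi\,\psi\circ\bT^m]=\E[\phi]\E[\psi]+O(\vartheta^m)$.

From now on let $m=\lceil K\log(1/|t|)\rceil$, with $K$ a large constant. For $1<p<2$ we have $|e^{ia}-1-ia|\ll|a|^p$ and $\|\kappa_m\|_{L^p}\ll m$. Hence, for every $\eps>0$,
\begin{equation}\label{chim}
\chi_m^{\phi,\psi}(t)=\E[\phi]\E[\psi]+it\cdot\fK(\phi,\psi)+O(|t|^{2-\eps}).
\end{equation}
In particular, $\chi_m(t)$ and $\chi_{m+1}(t)$ are $1+O(|t|^{2-\eps})$. By \eqref{ratio},
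\begin{equation}\label{lambdachi}
1-\lambda_t=\chi_m(t)-\chi_{m+1}(t)+O(|t|^3)=O(|t|^{2-\eps}).
\end{equation}

Decrease $\delta$ so that $|\lambda_t|\ge\sqrt\vartheta$, with $\vartheta$ as in \eqref{ratio}. Then $\lambda_t^{-n}\chi_n^{\phi,\psi}(t)$ converges to a limit $A_t(\phi,\psi)$, and
\[
\chi_n^{\phi,\psi}(t)=\lambda_t^nA_t(\phi,\psi)+O(\vartheta^n).
\]
Take $n=m$. By \eqref{chim} and \eqref{lambdachi}, $A_t(\phi,\psi)$ has the required expansion. Finally, $A_t(1,1)\ne0$ for small $t$, so $\lambda_t=\lim_n\chi_{n+1}(t)/\chi_n(t)$. The functions $\chi_n$ are real and even by \eqref{rev}, and hence so is $\lambda_t$. It is positive by \eqref{lambdachi}.\qed

\section{Expansion of $\lambda_t$: proof of Proposition \ref{proplambda}}\label{seclambda}

Write
\[
Y_j:=t\cdot\kappa\circ\bT^j,\qquad S(a):=\sin a-a,\qquad U(a,b):=S(a)S(b)-(1-\cos a)(1-\cos b),
\]
and $\Lambda(a):=a^2\wedge|a|$. We have $|U(a,b)|\ll\Lambda(a)\Lambda(b)$ and $\Lambda(b)\le|b|^{4/3}$. Apply \eqref{decay} to $f=Y_0$ and $f=S(Y_0)$, with $H=O(|t|X)$, and sum over $X$. This gives
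\begin{equation}\label{corrdecay}
|\E[Y_0Y_j]|+|\E[S(Y_0)Y_j]|\ll|t|^2\vartheta^j,\qquad j\ge1 .
\end{equation}
The bound on $\E[Y_0Y_j]$ is due to Chernov and Dolgopyat \cite[Proposition 9.1]{CD}. It shows that the series in \eqref{defB} converges.

\begin{lem}\label{lempairs}
As $t\to0$,
\[
1-\lambda_t=\E[1-\cos Y_0]+\sum_{j\ge1}\E[Y_0Y_j]+2\sum_{j\ge1}\E[S(Y_0)Y_j]+\E[U(Y_0,Y_1)]+O(|t|^3).
\]
\end{lem}

\begin{proof}
Let $\zeta_j=e^{iY_j}-1$, and let $m$ be as in \eqref{lambdachi}. By stationarity,
\[
\chi_m-\chi_{m+1}=-\operatorname{Re}\E\Big[\zeta_0\prod_{j=1}^m(1+\zeta_j)\Big].
\]
We expand the product as
\[
1+\sum_j\zeta_j+\sum_{j<k}\zeta_j\zeta_k+\sum_{j<k<l}\zeta_j\zeta_k\zeta_l\prod_{l<i\le m}(1+\zeta_i).
\]

We first show that the last two sums contribute $O(|t|^3)$. Put $z_j=1\wedge|t|x_j$. Then $|\zeta_j|\ll z_j$, $|\operatorname{Re}\zeta_j|\ll z_j^2$ and $|1+\zeta_j|=1$. In particular,
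\[
|\operatorname{Re}(\zeta_0\zeta_j\zeta_k)|\ll z_0z_jz_k\max(z_0,z_j,z_k).
\]
So a term involving three or four indices, counting $0$, has real part $O(z_a^2z_bz_{b'})$. Here $a$ is an index at which $x_a$ is largest, $b'$ is an index farthest from $a$, and $b$ is any third index. By stationarity it suffices to bound, for distinct nonzero integers $j,k$,
\[
E_{j,k}:=\E[z_0^2z_jz_k\one_{\{x_j,x_k\le x_0\}}]\ll|t|^2\sum_X(1\wedge|t|X)^2\;\E[\one_{D_X}(x_j\wedge x_0)(x_k\wedge x_0)].
\]
If $\{j,k\}=\{-1,1\}$, the last expectation is $O(X^{-1})$ by Corollary \ref{cormom}. If $|k|\ge2$, it is $O(X^{-5/4+\epsilon_k})$, by the same corollary and H\"older's inequality with exponents $4$ and $4/3$. Thus $E_{j,k}\ll|t|^3$ in all cases, and $E_{j,k}\ll|t|^{25/8}$ if $|k|\ge3$. Only $O(1)$ index sets have diameter at most $4$. For the $O(m^3)$ others, $|b'-a|\ge3$. The total is $O(|t|^3+m^3|t|^{25/8})=O(|t|^3)$.

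For the remaining terms, $-\operatorname{Re}\zeta_0=1-\cos Y_0$ and
\[
-\operatorname{Re}(\zeta_0\zeta_j)=Y_0Y_j+S(Y_0)Y_j+Y_0S(Y_j)+U(Y_0,Y_j).
\]
The two middle terms have the same expectation, by \eqref{rev} and stationarity. By Corollary \ref{cormom},
\[
\E|U(Y_0,Y_j)|\ll|t|^{4/3}\sum_X\Lambda(|t|X)X^{-2+4\epsilon_j/3}\ll|t|^{(10-4\epsilon_j)/3}.
\]
This is $|t|^3$ for $j=2$ and $|t|^{19/6}$ for $j\ge3$. So the sum over $2\le j\le m$ is $O(|t|^3)$. Finally, by \eqref{corrdecay}, the other sums can be extended to all $j\ge1$ if $K$ is large.
\end{proof}

\begin{lem}\label{lemone}
The limit in \eqref{defB} exists, and
\[
\E[1-\cos Y_0]=\tfrac12B_0t\cdot t+\sum_Cc_Cu_C^2\log\frac1{u_C}+O(|t|^3).
\]
\end{lem}

\begin{proof}
Let $Y=x\,t\cdot e$ on each $\cD_\sigma$, and $Y=0$ elsewhere. Then $Y_0-Y=O(|t|)$, and Taylor's formula gives
\[
\cos Y-\cos Y_0=\tfrac12(Y_0^2-Y^2)+O\big(|t||S(Y)|+|t|^3x\big).
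\]
The function $Y_0^2-Y^2$ is integrable, and $\E|S(Y)|\ll|t|^2$ by \eqref{dens}. Two integrations by parts give
\[
\int_{x_*}^\infty\frac{1-\cos ux}{x^3}\,dx=\frac{u^2}2\Big(\log\frac1{ux_*}+\frac32-\gamma_E\Big)+O(u^4).
\]
Against the term $O(x^{-5})$ of \eqref{dens}, we may replace $1-\cos ux$ by $u^2x^2/2$ at a cost $O(u^3)$. Summing over the sides, we find that, up to $O(|t|^3)$,
\[
\E[1-\cos Y_0]=\sum_Cc_Cu_C^2\Big(\log\frac1{u_C}+\frac32-\gamma_E\Big)+\lim_{z\to\infty}\Big(\frac12\E[Y_0^2\one_{\{x\le z\}}]-\Sigma^2t\cdot t\,\log z\Big),
\]
and that this limit exists. Replacing $\{x\le z\}$ by $\{\tau\le z\}$ changes the expectation by $O(1/z)$.
\end{proof}

In particular, the law of a single flight produces no fractional power of order less than $3$. These powers come from the next lemma. In the next two statements, $\sigma$ ranges over the sides of all the corridors, and $c$ and $u$ refer to the corridor of $\sigma$.

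\begin{lem}\label{lemS}
Up to $O(|t|^3\fe(1/|t|))$, the quantity $2\sum_{j\ge1}\E[S(Y_0)Y_j]$ equals
\[
-\sum_\sigma cu^3\Big(\sum_{j\ge1}\gamma_{\sigma,j}I(2^{-j})\big(u^{-2^{-j}}-1\big)+\frac\pi4(2r_\sigma+r_{\bar\sigma})\log\frac1u+\frac\pi4h_\sigma\log\log\frac1u\Big).
\]
\end{lem}

\begin{proof}
Since $|S'(a)|\ll1\wedge a^2$, Corollary \ref{corF} applies to $f=S(Y_0)$ with $H=O(H_X)$, where $H_X=|t|X\wedge(|t|X)^3$. The set $D_1$ contributes $O(|t|^4)$. In the main term of \eqref{block}, replace $S(Y_0)$ by $S(x\,t\cdot e)$, and the density \eqref{dens} by $\frac c2x^{-3}$. Since $|G_\sigma(x)|\ll\sqrt x$, this costs $O(H_XX^{-5/2})$. We have $\sum_XH_XX^{-2}\fe(X)\ll|t|^2\fe(1/|t|)$. As $S$ is odd, it follows that
\[
2\sum_{j\ge1}\E[S(Y_0)Y_j]=\sum_\sigma cu\int_{x_*}^\infty S(ux)\,G_\sigma(x)\,\frac{dx}{x^3}+O\big(|t|^3\fe(1/|t|)\big).
\]
Uniformly in $0<q\le1/2$, we have $I(q)=I(0)+O(q)$ and $\int_0^{x_*}|x^q-1|\,dx\ll q$. Therefore
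\[
\int_{x_*}^\infty S(ux)(x^q-1)\frac{dx}{x^3}=-I(q)u^2(u^{-q}-1)+O(qu^2).
\]
These errors are summable over $q=2^{-j}$. For $g=\log$ or $g=\log\log$, and $a\ge ux_*$, we have $|g(a/u)-g(1/u)|\le|\log a|$. The substitution $a=ux$ then gives
\[
\int_{x_*}^\infty S(ux)g(x)\frac{dx}{x^3}=-\frac\pi4u^2g(1/u)+O(u^2).\qedhere
\]
\end{proof}

\begin{lem}\label{lemU}
$\displaystyle\E[U(Y_0,Y_1)]=\frac\pi8\sum_\sigma c\,r_\sigma u^3\log\frac1u+O(|t|^3)$.
\end{lem}

\begin{proof}
Write $(x,y)=(x_0,x_1)$ and fix a large constant $y_*$. The set $\{x\wedge y<y_*\}$ contributes $O(|t|^2\E[\Lambda(Y_0)])=O(|t|^3)$. By \eqref{rev}, the rest is twice the contribution of $\{x\ge y\ge y_*\}$. On this set the two flights lie in $\cD_\sigma$ and $\cD_{\bar\sigma}$ for some $\sigma$, and they meet near some $A\in\cA_\sigma$.

We have $|\partial_aU(a,b)|\ll|a||b|^{4/3}$, and $U$ is symmetric. Also $\E[xy^{4/3}+x^{4/3}y]<\infty$, by Corollary \ref{cormom}. So replacing $U(Y_0,Y_1)$ by $U(ux,uy)$ costs $O(|t|^{10/3})$.

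Apply \eqref{mu} and \eqref{refl} at the middle collision. For given $\sigma$ and $A$, the pair $(x,y)$ has density
\[
\frac{\fd^3R_A}{8|\partial\bar Q|}\,\frac{x+y}{x^3y^3}\,\big(1+O(1/y)\big)=\frac{\fd^3R_A}{8|\partial\bar Q|}\,\frac1{x^2y^3}+O\Big(\frac1{x^3y^2}+\frac1{x^2y^4}\Big)
\]
on the set of pairs that occur. By \eqref{thresh}, applied to the reversed trajectory, this set lies between two regions of the form $\{y_*\le y\le x\le ky^2\}$, with constants $k>0$. The two error terms contribute at most constant multiples of
\[
u^3\iint_{0<b<a}\frac{\Lambda(a)\Lambda(b)}{a^3b^2}\,da\,db\ll u^3\qquad\text{and}\qquad u^2\int_1^\infty\frac{\Lambda(ux)}{x^{5/2}}\,dx\ll u^{7/2}.
\]

In the main term put $a=ux$ and $b=uy$. This produces a factor $u^3$, and the regions become $\Omega=\{uy_*\le b\le a\le kb^2/u\}$. Integrating first in $a$, we obtain
\[
\iint_\Omega\frac{S(a)S(b)}{a^2b^3}\,da\,db=\int_{uy_*}^\infty\frac{b-\sin b}{b^3}\Big(\log\frac1u+O(1+|\log b|)\Big)db=\frac\pi4\log\frac1u+O(1).
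\]
For the other half of $U$ we integrate first in $b$, whose lower limit is of order $\sqrt{ua}$:
\[
\begin{split}
\iint_\Omega\frac{(1-\cos a)(1-\cos b)}{a^2b^3}\,da\,db&=\int_{uy_*}^\infty\frac{1-\cos a}{a^2}\Big(\frac14\log\frac1u+O(1+|\log a|)\Big)da\\
&=\frac\pi8\log\frac1u+O(1).
\end{split}
\]
Both integrands are nonnegative, and the leading terms do not depend on $k$. So the same estimates hold on the true set of pairs. Since $2\sum_{A\in\cA_\sigma}\fd^3R_A/(8|\partial\bar Q|)=c\,r_\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplambda}]
By \eqref{lambdachi}, $-\log\lambda_t=1-\lambda_t+O(|t|^3)$. Insert Lemmas \ref{lemone}, \ref{lemS} and \ref{lemU} into Lemma \ref{lempairs}. The first two terms of Lemma \ref{lempairs} give $\Psi_0(t)$. The fractional powers have the coefficients $-b_{C,j}$ of \eqref{defb}. Summing over the four sides of $C$, the coefficient of $u_C^3\log(1/u_C)$ is
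\[
\Big(-\frac{3\pi}4+\frac\pi8\Big)c_C\sum_\sigma r_\sigma=-b'_C .
\]
We obtain \eqref{defPsi}, with $b''_C:=\frac\pi4c_C\sum_\sigma h_\sigma$.
\end{proof}

\section{Expansions in the local limit theorem and of the decorrelation rate}\label{secLLT}

Since $u_C\le|t|$ and $\Sigma^2$ is positive definite, we can choose $\delta$ and $c_0>0$ so that $-\log\lambda_t$, $\Psi(t)$ and all the $\Psi_J(t)$ are at least $c_0|t|^2\log(1/|t|)$ for $|t|\le\delta$. Hence, for some $c_1>0$, each of $\lambda_t^n$, $e^{-n\Psi(t)}$ and $e^{-n\Psi_J(t)}$ is at most
\begin{equation}\label{dom}
e^{-c_1a_n^2|t|^2}\ \text{ if }|t|\le n^{-2/5},\qquad e^{-c_1n^{1/5}}\ \text{ if }n^{-2/5}<|t|\le\delta .
\end{equation}
The second region is negligible in all the integrals below. Set
\[
\pi_n(x):=\frac1{(2\pi)^d}\int_{|t|\le\delta}e^{-it\cdot x}\lambda_t^n\,dt .
\]

\begin{proof}[Proof of Theorem \ref{thmLLT}]
Fourier inversion, Proposition \ref{propamp} and \eqref{dom} give, uniformly in $N$,
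\begin{equation}\label{exact}
\E[\phi\,\one_{\{\kappa_n=N\}}\,\psi\circ\bT^n]=\E[\phi]\E[\psi]\,\pi_n(N)-\fK(\phi,\psi)\cdot\nabla\pi_n(N)+O(a_n^{-d-2+\eps}).
\end{equation}
By Proposition \ref{proplambda}, $|\lambda_t^n-e^{-n\Psi(t)}|\ll n|t|^3\fe(1/|t|)e^{-c_1a_n^2|t|^2}$ for $|t|\le n^{-2/5}$. Integrating, we get
\begin{equation}\label{pip}
\sup|\pi_n-p_n|\ll\frac{n\,\fe(n)}{a_n^{d+3}}=\frac{\fe(n)}{a_n^{d+1}\log n},\qquad\sup|\nabla\pi_n-\nabla p_n|\ll a_n^{-d-2}.
\end{equation}
The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlog}]
Since $\Psi-\Psi_0=O(|t|^{5/2})$, both $p_n(N)$ and $\bar\mu(\kappa_n=N)$ equal $p_{n,0}(N)+O(a_n^{-d}n^{-1/4})$. The definition of $\fa_n$ gives the identity
\[
n\Psi_0(t/\fa_n)=\tfrac12\Sigma^2t\cdot t+z,\qquad z:=\frac{\Psi_0(t)}{2\log\fa_n}.
\]
The remainder in Taylor's formula of order $K-1$ for $e^{-z}$ is at most $|z|^K\max(1,e^{-z})$. After multiplication by $e^{-\frac12\Sigma^2t\cdot t}$, it is $O(|z|^Ke^{-c_2|t|^2})$ for $|t|\le\fa_nn^{-2/5}$ and some $c_2>0$, by \eqref{dom}. Integrate term by term, and extend the resulting integrals to $\R^d$.
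\end{proof}

\begin{proof}[Proof of Corollary \ref{corpoly}]
By \eqref{exact} we may replace $\bar\mu(\kappa_n=N)$ by $\pi_n(N)$. Let $q'=3-2^{-J-2}$, so that $q'>q$. For $|t|\le n^{-2/5}$ we have $n|t|^q\le1$, and Proposition \ref{proplambda} gives
\[
\lambda_t^n-e^{-n\Psi_J(t)}=e^{-n\Psi_J(t)}\Big(n\sum_Cb_{C,J+1}u_C^q+O\big(n|t|^{q'}+n^2|t|^{2q}\big)\Big).
\]
The remainder has integral $o(na_n^{-d-q})$. The main term is nonnegative, so its Fourier transform has maximal modulus at $N=0$. Since $n\Psi_J(t/a_n)\to\frac12\Sigma^2t\cdot t$, dominated convergence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmix}]
We have
\[
\int_M\phi\,\psi\circ T^n\,d\mu=\sum_{N,N'\in\Z^d}\E[\phi_N\,\one_{\{\kappa_n=N'-N\}}\,\psi_{N'}\circ\bT^n].
\]
Apply \eqref{exact} to each term, with $\eps=1-\gamma$. By bilinearity, the remainders add up to $O(a_n^{-d-1-\gamma})$. Since $\lambda_t$ is even, the bounds $1-\cos a\ll|a|^{1+\gamma}$ and $|\sin a|\le|a|^\gamma$ give
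\[
|\pi_n(x)-\pi_n(0)|\ll|x|^{1+\gamma}a_n^{-d-1-\gamma},\qquad|\nabla\pi_n(x)|\ll|x|^\gamma a_n^{-d-1-\gamma}.
\]
The left hand side of \eqref{phikappa} is also $O(\|\phi\|_\infty)$. Taking geometric means yields
\[
|\fK(\phi_N,\psi_{N'})|\ll\big(\|\phi_N\|_\infty\|\phi_N\|_{(\eta)}\big)^{1/2}\big(\|\psi_{N'}\|_\infty\|\psi_{N'}\|_{(\eta)}\big)^{1/2}.
\]
As $2\gamma\le1+\gamma$, the Cauchy--Schwarz inequality shows that $\sum_{N,N'}|N'-N|^\gamma|\fK(\phi_N,\psi_{N'})|$ is finite. Consequently,
\[
\int_M\phi\,\psi\circ T^n\,d\mu=\pi_n(0)\int_M\phi\,d\mu\int_M\psi\,d\mu+O(a_n^{-d-1-\gamma}),
\]
and \eqref{pip} completes the proof.
\end{proof}

\end{document}
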